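# An elementary proof of local well-posedness for gravity water waves in uniformly local Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard, Burq and Zuily proved that the gravity water wave system is locally well posed for rough, non-decaying data over a merely continuous bottom. We give a short, self-contained proof of their theorem at full strength. It uses no paradifferential calculus and no earlier existence theorem for water waves.

## 1. Introduction

### 1.1. The theorem

Let $d\ge1$ and $g>0$, and let $\eta_*$ be bounded and continuous on $\mathbb R^d$. The fluid occupies $\Omega=\{\eta_*(x)<y<\eta(x)\}$, with free surface $\Sigma=\{y=\eta(x)\}$. Put $N=(-\nabla\eta,1)$ and $e=(0,1)$. Functions on $\Sigma$ are viewed as functions of $x$, and $\int_\Sigma$ is taken with respect to $dx$.

Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $[-1,1]^d$, and put $\chi_p=\chi(\cdot-p)$. Kato's uniformly local norms are $\|f\|_{H^\sigma_{ul}}=\sup_p\|\chi_pf\|_{H^\sigma}$.

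A *test function* is a $\varphi\in H^1(\Omega)$ with bounded support and zero trace on $\Sigma$. A *potential* is an $F\in H^1_{ul}(\Omega)$ with $\int_\Omega\nabla F\cdot\nabla\varphi=0$ for all test functions. Thus $F$ is harmonic and satisfies the weak Neumann condition on the bottom. Let $\mathcal Hf$ be the potential with trace $f$ on $\Sigma$ (see §3). The Dirichlet–Neumann operator is $Gf=N\cdot\nabla\mathcal Hf|_\Sigma$.

For $U=(\eta,\psi)$ define
$$\phi=\mathcal H\psi,\qquad v=\nabla\phi,\qquad u=(V,B)=v|_\Sigma,$$
$$Q=\mathcal H(\tfrac12|u|^2+g\eta),\qquad P=Q-\tfrac12|v|^2-gy,\qquad a=-\partial_yP|_\Sigma .$$
Here $P$ is the pressure and $a$ is the Taylor coefficient. The Zakharov–Craig–Sulem system is
$$\partial_tU=\mathcal F(U):=\big(u\cdot N,\ \ B\,u\cdot N-\tfrac12|u|^2-g\eta\big).\tag{1}$$
Its usual form follows from $u\cdot N=G\psi$ and $\nabla\psi=V+B\nabla\eta$.

**Theorem** (Alazard–Burq–Zuily [1]). *Let $s>1+d/2$ and $h,c>0$. Suppose that*
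$$\eta_0,\psi_0\in H^{s+1/2}_{ul},\qquad V_0,B_0\in H^s_{ul},\qquad \eta_0-\eta_*\ge2h,\qquad a_0\ge c .$$
*Then there is $T>0$ such that (1) has a unique solution $(\eta,\psi)\in L^\infty([0,T];H^{s+1/2}_{ul})$ with these data satisfying*
$$(V,B)\in L^\infty([0,T];H^s_{ul}),\qquad \eta-\eta_*\ge h,\qquad a\ge c/2 .$$
*For every $s'<s$, one has $(\eta,\psi)\in C([0,T];H^{s'+1/2}_{ul})$ and $(V,B)\in C([0,T];H^{s'}_{ul})$.*

### 1.2. Earlier work

For smoother, decaying data, well-posedness is due to Wu [3] and, in finite depth, Lannes [4]. The range $s>1+d/2$ was reached in [2].

The proof in [1] builds a paradifferential calculus on $H^\sigma_{ul}$. It then factors the Laplacian, paralinearizes $G$, symmetrizes the system, and proves tame and contraction estimates. It refers to [2] for several substantial steps, including most of the contraction argument. Nguyen [5] adapted this machinery to polynomial weights.

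Ifrim, Pineau, Tataru and Taylor [6] gave an Eulerian theory without paralinearization for bounded fluid domains. The recent paper [7] reaches lower regularity for small data in Sobolev and Besov spaces, in infinite depth. Neither contains the theorem above. I know of no earlier proof of it that avoids the machinery of [1].

### 1.3. What is new

The contribution is the proof, which simplifies [1] in three ways.

1. **No symbolic calculus.** The energy involves $u$, the vector $w=-\nabla P|_\Sigma=aN$, and the Dirichlet integral itself. The slope of the surface is read off algebraically from $w$. One elementary commutator bound suffices.
2. **One estimate gives existence.** We prove it directly for the viscous system $\partial_tU=\mathcal F(U)+\varepsilon\Delta U$, at the final regularity. The chain rule controls the viscous errors. No separate smooth Cauchy theory, higher-order energy estimate or contraction estimate is needed.
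3. **One relative energy gives uniqueness.** Its potential part is the integral of the pressure between the two free surfaces. With this choice the main boundary terms cancel exactly.

Several ideas are borrowed. Differentiating Euler's equation along the flow is due to Wu [3], and the use of the material derivative of $P$ follows Christodoulou and Lindblad [8]. Regularizing changes of variables are used in [4]. The viscosity and the exponential weights appear in [1]. Comparing two solutions on the intersection of their domains comes from [6]. Lemma 1 is a classical estimate of Kato type.

Apart from basic functional analysis and elliptic regularity with smooth coefficients, we use only the following textbook facts [9, 10]. Here $\|\cdot\|_\sigma$ is the $H^\sigma$ norm on $\mathbb R^n$, a half-space or a strip.

* **(F1)** If $\beta>n/2$, then $H^\beta$ embeds in a Hölder space, multiplies $H^\sigma$ for $0\le\sigma\le\beta$, and is locally stable under composition with smooth functions. For $\sigma\ge0$,
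$$\|f_1f_2\|_\sigma\lesssim\|f_1\|_{L^\infty}\|f_2\|_\sigma+\|f_2\|_{L^\infty}\|f_1\|_\sigma .$$
* **(F2)** The spaces $H^\sigma$ interpolate. The trace on a hyperplane maps $H^{\sigma+1/2}$ to $H^\sigma$ for $\sigma>0$.
* **(F3)** Let $A_0$ be a constant positive definite matrix. On $\mathbb R^n$ or a half-space, the $H^1_0$ solution of $\operatorname{div}(A_0\nabla F)-F=\operatorname{div}R+R_0$ satisfies $\|F\|_{\sigma+1}\lesssim\|R\|_\sigma+\|R_0\|_{(\sigma-1)_+}$ for $\sigma\ge0$.

## 2. Preliminaries

Put $r=s-\frac12>1$. Fix $\delta\in(0,\frac14]$ with $s-\delta>1+d/2$. The index $j$ always denotes a horizontal direction.

### 2.1. The commutator

Let $\Lambda=(1-\Delta_x)^{r/2}$, acting on functions on $\mathbb R^n$, where $n=d$ or $d+1$.

**Lemma 1.** *If $0\le\gamma\le1$, $\beta>n/2+\gamma$ and $0\le\mu\le\beta-r$, then*
$$\|[\Lambda,b]f\|_\mu\lesssim\|b\|_\beta\|f\|_{r+\mu-\gamma}.$$

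*Proof.* Let $\xi,\zeta$ be the frequencies of $b,f$. The multiplier $\langle\xi+\zeta\rangle^\mu|\Lambda(\xi+\zeta)-\Lambda(\zeta)|$ is $\lesssim\langle\xi\rangle^\gamma\langle\zeta\rangle^{r+\mu-\gamma}$ when $|\xi|\le|\zeta|$, by the mean value theorem. Otherwise it is $\lesssim\langle\xi\rangle^{r+\mu}\le\langle\xi\rangle^\beta\langle\zeta\rangle^{r+\mu-\beta}$. Now use $L^1*L^2\subset L^2$ and $\langle\cdot\rangle^{\gamma-\beta}\in L^2$. ∎

Take $\tilde\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}\chi$, and set
$$\Lambda_p=\tilde\chi_p\Lambda\chi_p .$$
Both $\Lambda_p$ and $[\partial_j,\Lambda_p]$ have order $r$ and involve only points $x$ near $p$. Lemma 1 therefore holds for $\Lambda_p$ with uniformly local norms on the right. By extension, it also holds on strips.

Since $\Lambda\chi_pf=\Lambda_pf+[\Lambda,\tilde\chi_p]\chi_pf$, Lemma 1 and interpolation give, on $\mathbb R^d$,
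$$\|\chi_pf\|_{r+\mu}\lesssim\|\Lambda_pf\|_\mu+\|f\|_{L^\infty}\qquad(\mu\ge0).\tag{2}$$

### 2.2. Flat coordinates

Fix a smooth cutoff $0\le\kappa(z)\le1$, equal to $1$ for $z\ge-h/2$ and to $0$ for $z\le-3h/4$. With $\varrho\in C_c^\infty(\mathbb R^d)$ of integral one, define
$$\mathcal Ef(x,z)=\kappa(2z)\int f(x+zx')\varrho(x')\,dx'\qquad(z\le0).$$
This is the usual lifting of traces. By Plancherel's theorem and interpolation, it maps $H^{\sigma+1/2}$ to $H^{\sigma+1}$ for $\sigma\ge0$. It enlarges horizontal supports by a bounded amount, and $\|\mathcal Ef\|_{W^{1,\infty}}\le C_h\|f\|_{W^{1,\infty}}$.

Let $\delta_0=\min(h/4,1/(2C_h))$. Choose a mollification $\bar\eta\in C_b^\infty$ of $\eta_0$ with $\|\eta_0-\bar\eta\|_{W^{1,\infty}}\le\delta_0/2$. Call $\eta$ *admissible* if $\|\eta-\bar\eta\|_{W^{1,\infty}}<\delta_0$. In that case $\eta-\eta_*\ge h$, and
$$y=\rho(x,z):=z+\bar\eta(x)+\mathcal E(\eta-\bar\eta)(x,z)$$
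satisfies $\frac12\le\rho_z\le\frac32$. This change of variables identifies $\Omega$ with the fixed domain
$$\mathcal O=\{\eta_*-\bar\eta<z<0\}\ \supset\ S=\mathbb R^d\times(-h,0).$$

We use the same letter for a function in both coordinate systems. We write $\nabla$ for the gradient in $(x,y)$, and $\partial=(\partial_1,\dots,\partial_d,\partial_z)$ for the gradient in $(x,z)$. The operator $\Delta_x=\sum_j\partial_j^2$ is taken at fixed $z$. Then $\nabla F$ is a smooth matrix function of $\partial\rho$ applied to $\partial F$, and
$$\rho_z\,\Delta F=\partial\cdot(A\partial F),\qquad N\cdot\nabla F|_\Sigma=e\cdot A\partial F|_{z=0},$$
$$A=\begin{pmatrix}\rho_zI&-\nabla_x\rho\\-\nabla_x\rho^{T}&(1+|\nabla_x\rho|^2)/\rho_z\end{pmatrix}.$$
The matrix $A$ is uniformly elliptic, and it is independent of $\eta$ for $z\le-h/2$. Also $\kappa(z)=\kappa(y-\bar\eta(x))$, so $\kappa$ is a fixed smooth function in both coordinate systems.

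### 2.3. Envelopes

Put $H=\sup(\eta_0-\eta_*)+h$ and $\lambda=1/(6H)$. An *envelope* is a bounded function $m>0$ on $\mathbb R^d$ with $m(p)\le e^{\lambda|p-q|}m(q)$. We write
$$f=O_\sigma(m)\quad\text{if}\quad\|\chi_pf\|_\sigma\lesssim m(p)\ \text{ for all }p .$$
For functions of $(x,z)$, this is required on each strip $\{-b<z<0\}$ with $b<h$, and the constant may depend on $b$.

Implicit constants never depend on $p$, $m$ or the viscosity $\varepsilon$. They may depend on the fixed parameters, on $\|\eta\|_{H^{s+1/2}_{ul}}$, and on the bound $M$ introduced in §4. For example, $\rho=O_{s+1}(1)$ and $A=O_s(1)$.

Note that (F1) applies with $\beta=s-1$ on $\mathbb R^d$, and with $\beta=s-\frac12-\delta$ on $S$.

## 3. Elliptic estimates

Let $\omega=\omega_p=e^{-3\lambda\langle x-p\rangle}$. The spaces $L^2(\omega)$ and $H^1(\omega)$ refer to the measure $\omega\,dx\,dy$.

**Lemma 2.** *Let $\eta$ be Lipschitz with $h\le\eta-\eta_*\le H$. For $R,R_0\in L^2(\omega)$ there is a unique $F\in H^1(\omega)$, vanishing on $\Sigma$, such that*
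$$\int_\Omega\nabla F\cdot\nabla\varphi=\int_\Omega (R\cdot\nabla\varphi+R_0\varphi)$$
*for all test functions. It satisfies $\|F\|_{H^1(\omega)}\le C(H)\|(R,R_0)\|_{L^2(\omega)}$. The same holds with $\omega^{-1}$ in place of $\omega$.*

*Proof.* Integration along vertical segments gives $\|F\|_{L^2(\omega)}\le H\|\partial_yF\|_{L^2(\omega)}$ whenever $F|_\Sigma=0$. As $|\nabla\omega|\le3\lambda\omega$,
$$\int\nabla F\cdot\nabla(\omega F)\ge(1-3\lambda H)\int\omega|\nabla F|^2=\tfrac12\int\omega|\nabla F|^2 .$$
Apply the Lax–Milgram theorem to the form $\int\nabla F\cdot\nabla(\omega\varphi)$. The proof for $\omega^{-1}$ is identical. ∎

For the rest of this section, $\eta\in H^{s+1/2}_{ul}$ is admissible. Say that $F\in H^1_{ul}(\mathcal O)$ *has source $R$* if $\int_{\mathcal O}(A\partial F-R)\cdot\partial\varphi=0$ for all test functions.

Suppose that $f=O_{1/2}(m)$, and that $R=O_0(m)$ vanishes for $z\le-h/2$. Lemma 2, applied to $F-\mathcal Ef$, gives a unique $F$ with trace $f$ and source $R$. It does not depend on $p$, since the weights $\omega_p$ are comparable to one another. Moreover
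$$\|\chi_pF\|_{H^1(\mathcal O)}\lesssim\|\mathcal Ef\|_{H^1(\omega_p)}+\|R\|_{L^2(\omega_p)}\lesssim m(p).\tag{3}$$
Taking $R=0$ defines $\mathcal H$. Higher regularity is a local matter.

**Lemma 3.** *Let $0\le\sigma\le s$, and let $\partial\cdot(A\partial F)=\partial\cdot R+R_0$ in $S$. If*
$$F=O_1(m),\quad F|_{z=0}=O_{\sigma+1/2}(m),\quad R=O_\sigma(m),\quad R_0=O_{(\sigma-1)_+}(m),$$
*then $F=O_{\sigma+1}(m)$.*

*Proof.* Subtracting $\mathcal E(F|_{z=0})$, we may assume that the trace vanishes. We freeze the coefficients. For $b\in H^s(\mathbb R^{d+1})$, $\vartheta\in C_c^\infty$ and $0<\ell\le1$,
$$\|\vartheta\,(b(\ell\,\cdot)-b(0))\|_s\lesssim\ell^{1/2}\|b\|_s .$$
Indeed, the frequencies $|\xi|\le1/\ell$ of $b$ contribute $O(\ell^{1/2}\int|\xi|^{1/2}|\hat b|)$ in every $C^k$ norm. The other frequencies contribute $O(\ell^{s-(d+1)/2}\|b\|_s)$ by scaling.

So, after a fixed dilation about any point, $A$ agrees on a unit ball or half-ball with a matrix $A_0+A_1$, where $A_0$ is constant and $\|A_1\|_s$ is as small as we wish. By (F1) and a Neumann series, unique solvability and the estimate (F3) persist for $A_0+A_1$, for all indices in $[0,s]$.

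Suppose $F\in H^\tau$ on the ball, with $\tau\ge1$, and put $\tau'=\min(\tau,\sigma)$. For a cutoff $\vartheta$ supported in the ball, $\vartheta F$ solves the perturbed equation of (F3) with data in $H^{\tau'}\times H^{(\tau'-1)_+}$. Hence $F\in H^{\tau'+1}$ on a smaller ball, with the corresponding bound. Start at $\tau=1$ and iterate finitely many times. ∎

In particular,
$$f=O_{\sigma+1/2}(m)\ \Longrightarrow\ \mathcal Hf=O_{\sigma+1}(m)\qquad(0\le\sigma\le s).\tag{4}$$

**Dependence on the surface.** Let primes refer to a second admissible surface. As a function on $\mathcal O$,
$$\mathcal H'f'-\mathcal Hf\quad\text{has trace }f'-f\text{ and source }(A-A')\,\partial\mathcal H'f'.\tag{5}$$
This source vanishes for $z\le-h/2$, and $A$ depends smoothly on $\eta$ in the algebra $H^s_{ul}(S)$. By (3) and Lemma 3, the map $(\eta,f)\mapsto\mathcal Hf$ is therefore Lipschitz on bounded sets, from $H^{s+1/2}_{ul}$ to $H^1_{ul}(\mathcal O)\cap H^{s+1}_{ul}(\{-b<z<0\})$, for $h/2\le b<h$. It is also smooth, since iterating (5) gives a convergent Neumann series in $A-A'$.

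A *state* is a pair $U\in H^{s+1/2}_{ul}$ with $\eta$ admissible. We conclude that
$$\mathcal F:H^{s+1/2}_{ul}\to H^{s-1/2}_{ul}\ \text{ is bounded and Lipschitz on bounded sets of states.}\tag{6}$$
All of this holds for every larger $s$ too. So at *smooth* states, meaning $U\in C_b^\infty$, the functions $\phi,v,Q,P$ are smooth up to $z=0$ and depend smoothly on $U$.

**Two identities.** If $F$ is a potential that is $C^1$ up to $\Sigma$, Green's formula reads $\int_\Omega\nabla F\cdot\nabla\varphi=\int_\Sigma\varphi\,N\cdot\nabla F$. If $X$ is a Lipschitz vector field vanishing near the bottom, the divergence theorem gives Rellich's identity
$$\int_\Sigma\Big(\tfrac12|\nabla F|^2X\cdot N-(X\cdot\nabla F)(N\cdot\nabla F)\Big)=\int_\Omega\Big(O(|\nabla X||\nabla F|^2)-(X\cdot\nabla F)\Delta F\Big).\tag{7}$$
Both identities hold for Lipschitz $\Sigma$. In all our uses, exponential decay removes the contribution of $|x|\to\infty$.

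## 4. Velocity and pressure

Let $\mathcal B_M$ be the set of states with $\|U\|_{H^{s+1/2}_{ul}}+\|u\|_{H^s_{ul}}\le M$. Since $P|_\Sigma=0$, the vector $w=-\nabla P|_\Sigma$ equals $aN$. Thus, when $a>0$,
$$\nabla\eta=-\frac{(w_1,\dots,w_d)}{w_{d+1}},\qquad\nabla\psi=V+B\nabla\eta.\tag{8}$$
Define also
$$\Pi=v\cdot\nabla(P+Q)-\mathcal H\big(v\cdot\nabla(P+Q)|_\Sigma\big).$$
This will turn out to be the material derivative of $P$.

**Lemma 4.** *On $\mathcal B_M$ the following hold.*

*(a) $\phi,P,\Pi=O_{s+1}(1)$ and $v,Q=O_{s+1/2}(1)$. In particular $w$ and $\nabla\Pi|_\Sigma$ are $O_r(1)$.*

*(b) If $U_n\in\mathcal B_M$ converges locally uniformly to $U$, with $\eta$ admissible, then $U\in\mathcal B_M$ and $(\nabla\eta_n,u_n,w_n)\to(\nabla\eta,u,w)$ locally uniformly.*

*(c) The map $U\mapsto(U,\nabla\eta,u,w)$ is uniformly continuous from $L^2_{ul}$ to $L^\infty$.*

*Proof.* (a) The bounds for $\phi$ and $Q$ follow from (4). The field $v$ is harmonic, is $O_1(1)$, and has trace $u$. So Lemma 3 gives $v=O_{s+1/2}(1)$.

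Both $P$ and $\Pi$ vanish on $\Sigma$, and their definitions show that they are $O_1(1)$. Using $\nabla^2Q=\nabla^2P+(\nabla v)^2+v\cdot\nabla\nabla v$, we compute
$$\Delta P=-|\nabla v|^2,\qquad\Delta\Pi=4\,\nabla v:\nabla^2P+2\operatorname{tr}(\nabla v)^3 .$$
The first right side is $O_{s-1}(1)$, so Lemma 3 gives $P=O_{s+1}(1)$. Then the second is $O_{s-1}(1)$, so $\Pi=O_{s+1}(1)$.

(b) The limit $U$ inherits the $H^{s+1/2}_{ul}$ bound, and $U_n\to U$ locally in $C^1$ by interpolation. By (5), the first inequality in (3), and dominated convergence, $\phi_n\to\phi$ locally in $H^1$. Interpolating with (a), $v_n\to v$ locally in $C^1$ up to $z=0$. Hence $u_n\to u$ locally in $C^1$, and $U\in\mathcal B_M$. The same argument now gives $Q_n\to Q$, and then $P_n\to P$ locally in $C^1$ up to $z=0$.

(c) Repeat the argument for two sequences whose difference tends to zero in $L^2_{ul}$. Each convergence is then uniform in $x$. ∎

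In the next lemma, time derivatives are taken at fixed $(x,y)$, and $D_t=\partial_t+v\cdot\nabla$.

**Lemma 5.** *Along a solution of (1) with values in $\mathcal B_M$, for almost every $t$,*
$$\partial_t\phi=-Q,\qquad D_tP=\Pi.\tag{9}$$
*If $U$ is a smooth state, then (9) holds at $t=0$ along the path $U+t\mathcal F(U)$, and so do*
$$(\partial_t+V\cdot\nabla)u=w-ge,\qquad(\partial_t+V\cdot\nabla)w=-(aN\cdot\nabla v+\nabla\Pi)|_\Sigma.\tag{10}$$

*Proof.* Let $\eta(t)$ and $f(t)$ be bounded in $H^{s+1/2}_{ul}$ and $H^s_{ul}$ respectively, and Lipschitz in $t$ with values in $H^{1/2}_{ul}$. We claim that $F=\mathcal Hf$ satisfies Hadamard's formula
$$\partial_tF=\mathcal H(f_t-\eta_tF_y|_\Sigma).\tag{11}$$
Indeed, $A$ is Lipschitz in $t$ with values in $L^2_{ul}$, and $\partial F$ is bounded for $z\ge-h/2$. By (3) and (5), $F$ is Lipschitz in $t$ with values in $H^1_{ul}(\mathcal O)$. Its time derivative at fixed $y$ equals that at fixed $z$ minus $\rho_tF_y\in H^1_{ul}$. So $\partial_tF$ lies in $H^1_{ul}$ and has the stated trace. To see that it is a potential, differentiate $\int\nabla F\cdot\nabla\varphi=0$ for test functions vanishing near $\Sigma$; these are dense. This proves (11).

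By (1), $\psi_t-B\eta_t=-\frac12|u|^2-g\eta$, so (11) gives $\partial_t\phi=-Q$. The time derivative of $v$ at fixed $z$ is then $-\nabla Q+\rho_tv_y=O_1(1)$. Taking traces,
$$u_t=(-\nabla Q+\eta_tv_y)|_\Sigma=O_{1/2}(1).$$
So (11) applies to $Q$. It shows that $\partial_tQ$ is the potential with trace
$$u\cdot u_t+g\eta_t-\eta_tQ_y=-u\cdot\nabla Q+a\eta_t=-u\cdot\nabla(Q+P).$$
Hence $D_tP=\partial_tQ+v\cdot\nabla Q+v\cdot\nabla P=\Pi$.

From (9) and the symmetry of $\nabla v$,
$$D_tv=-\nabla P-ge,\qquad D_t\nabla P=\nabla\Pi-(\nabla P\cdot\nabla)v .$$
Since $\eta_t=u\cdot N$, the operator $D_t$ restricts to $\partial_t+V\cdot\nabla$ on $\Sigma$. This gives (10). ∎

Next we show that a viscosity acting on $U$ acts on $(u,w)$ as a viscosity, up to lower-order terms. Let $F$ be a function on $\mathbb R^d$ or $S$ that depends on the state. Write $\dot F$ for its derivative in the direction $\Delta U$, at fixed $(x,z)$, and set
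$$\mathcal JF=\dot F-\Delta_xF .$$
The operator $\mathcal J$ commutes with $\partial$ and with traces, and $\mathcal JU=0$. For smooth $\Phi$, the chain rule gives
$$\mathcal J\,\Phi(Y)=\Phi'(Y)\mathcal JY-\sum_j\Phi''(Y)[\partial_jY,\partial_jY].\tag{12}$$

**Lemma 6.** *Let $U\in\mathcal B_M$ be smooth. Let $\mathcal D\ge1$ be an envelope with $U=O_{s+3/2}(\mathcal D)$ and $u=O_{s+1}(\mathcal D)$. Then*
$$\mathcal Ju,\ \mathcal Jw=O_{s-1}(\mathcal D^{1-\delta}).$$

*Proof.* Put $m=\mathcal D^{1-\delta}$, $Z=(\partial\rho,\partial\phi,\partial P)$ and $Y=(Z,\partial v)$. We use the equations
$$\partial\cdot(A\partial\phi)=0,\qquad\partial\cdot(A\partial v)=0,\qquad\partial\cdot(A\partial P)=-\rho_z|\nabla v|^2.\tag{13}$$

*The quadratic terms in (12).* We have $\partial_j\rho=O_{s+1}(\mathcal D)$, so $\partial_jA=O_s(\mathcal D)$. Apply $\partial_j$ to (13). Lemmas 3 and 4(a) give, in turn,
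$$\partial_j\phi=O_{s+1}(\mathcal D),\qquad\partial_jv=O_{s+1/2}(\mathcal D),\qquad\partial_jP=O_{s+1}(\mathcal D).$$
Interpolating with Lemma 4(a), for $0\le\theta\le1$,
$$\partial_jZ=O_{s-1+\theta}(\mathcal D^\theta),\qquad\partial_jY=O_{s-3/2+\theta}(\mathcal D^\theta).\tag{14}$$
In particular $|\partial_jZ|\lesssim\mathcal D^{1/2-\delta}$ and $|\partial_jY|\lesssim\mathcal D^{1-\delta}$. By the product estimate in (F1),
$$\partial_jZ\otimes\partial_jZ=O_{s-1/2}(m),\qquad\partial_jY\otimes\partial_jY=O_{s-3/2}(m).\tag{15}$$
Note also that $\mathcal J\rho=\mathcal E\Delta\bar\eta-\Delta\bar\eta$ is a fixed smooth function.

*The velocity.* By (12), (13) and (15),
$$\partial\cdot(A\partial\mathcal J\phi)=\partial\cdot O_{s-1/2}(m),\qquad\mathcal J\phi|_{z=0}=0 .$$
To apply Lemma 3 we need $\mathcal J\phi=O_1(m)$. By (14), $\Delta_x(\rho,\phi,v,P)=O_1(m)$. Hence $\Delta U=O_{1/2}(m)$, $\dot\rho=O_1(m)$ and $\dot A=O_0(m)$. By (5), $\dot\phi$ has trace $\Delta\psi$ and source $-\dot A\partial\phi$, so (3) gives $\dot\phi=O_1(m)$, as needed.

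Lemma 3 now yields $\mathcal J\phi=O_{s+1/2}(m)$. Since $v$ is a smooth function of $(\partial\rho,\partial\phi)$, (12) and (15) give $\mathcal Jv=O_{s-1/2}(m)$.

*The pressure.* Since $\rho_z|\nabla v|^2$ is a smooth function of $(\partial\rho,\partial v)$, we obtain in the same way
$$\partial\cdot(A\partial\mathcal JP)=\partial\cdot O_{s-1/2}(m)+O_{s-3/2}(m),\qquad\mathcal JP|_{z=0}=0 .$$
We know that $\dot v=\mathcal Jv+\Delta_xv=O_1(m)$. So $\dot Q$ has trace $u\cdot\dot u+g\Delta\eta=O_{1/2}(m)$ and source $-\dot A\partial Q=O_0(m)$. By (3), $\dot P=\dot Q-v\cdot\dot v-g\dot\rho=O_1(m)$.

Lemma 3 gives $\mathcal JP=O_{s+1/2}(m)$, and then (12) gives $\mathcal J(\nabla P)=O_{s-1/2}(m)$. Taking the traces of $\mathcal Jv$ and $\mathcal J(\nabla P)$ proves the lemma. ∎

## 5. The energy estimate

For a smooth state with $a\ge c/2$, define
$$E_p=\int_\Omega|\nabla\mathcal H\Lambda_pu|^2+\int_{\mathbb R^d}\frac{|\Lambda_pw|^2}{a},\qquad E=\sup_{p\in\mathbb Z^d}E_p .$$

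**Proposition 7.** *Let $0<\varepsilon\le1$. Let $U\in C^1([0,T];C_b^\infty)$ solve*
$$\partial_tU=\mathcal F(U)+\varepsilon\Delta U,\tag{16}$$
*with $U(t)\in\mathcal B_M$ and $a\ge c/2$. Then $E(t)\le2E(0)+C_Mt$, where $C_M$ is independent of $\varepsilon$.*

*Proof.* At each time put
$$n_q=\|\chi_qu\|_{s+1}+\|\chi_qw\|_{s+1/2},\qquad\mathcal D(p)=1+\sup_{q\in\mathbb Z^d}e^{-\lambda|p-q|}n_q .$$
Differentiating (8) once and using that $H^r$ is an algebra, we get $U=O_{s+3/2}(\mathcal D)$. So Lemma 6 applies. Interpolation and Sobolev embedding also give
$$|\Delta\eta|+|\nabla a|+|\partial_jA|\lesssim\mathcal D^{1/2}.\tag{17}$$

Let $L=\partial_t+V\cdot\nabla-\varepsilon\Delta$. By the chain rule and (10),
$$Lu=w-ge+\varepsilon\mathcal Ju,\qquad Lw=-(aN\cdot\nabla v+\nabla\Pi)|_\Sigma+\varepsilon\mathcal Jw.\tag{18}$$

Fix $p$, and write $f=\Lambda_pu$, $k=\Lambda_pw$, $F=\mathcal Hf$ and $\mathcal D_p=\mathcal D(p)$. Both $f$ and $k$ are supported near $p$. Interpolation and (4) give, for $0\le\theta\le1$,
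$$\|f\|_{1/2+\theta}+\|k\|_\theta\lesssim\mathcal D_p^\theta,\qquad F=O_{1+\theta}\big(\mathcal D_p^\theta\,e^{-\lambda|\cdot-p|}\big).\tag{19}$$

**Step 1: commuting $\Lambda_p$ with the normal derivative.** We claim that
$$\Lambda_p(N\cdot\nabla v|_\Sigma)-Gf=O_0(1).\tag{20}$$
Work with one component of $v$. The left side is the trace of $e\cdot Y$, where
$$Y=\Lambda_p(A\partial v)-A\partial F=A\partial(\Lambda_pv-F)+R,\qquad R=[\Lambda_p,A]\partial v+A[\Lambda_p,\partial]v .$$
Lemma 1, with $n=d+1$, $\beta=s$ and $\gamma=\mu=\frac12$, gives $R=O_{1/2}(1)$. Since $v$ and $F$ are harmonic,
$$\partial\cdot Y=\sum_j[\partial_j,\Lambda_p](A\partial v)_j=O_0(1).$$
The function $\Lambda_pv-F$ is $O_1(1)$ and has zero trace. By Lemma 3 it is $O_{3/2}(1)$, and so $Y=O_{1/2}(1)$.

Now let $(Y',Y'')$ be the horizontal and vertical parts of $\chi_q\kappa Y$, for any $q$. By $H^{1/2}$–$H^{-1/2}$ duality in $x$,
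$$\int_{z=0}|Y''|^2=2\int_SY''\big(\partial\cdot(\chi_q\kappa Y)-\operatorname{div}_xY'\big)\lesssim1 .$$
This proves (20).

**Step 2: the equations for $f$ and $k$.** Apply $\Lambda_p$ to (18). There are three more commutators to estimate.

* Lemma 1, with $\beta=s$ and $\gamma=1$, bounds $[\Lambda_p,V\cdot\nabla]u$ in $H^{1/2}$ and $[\Lambda_p,V\cdot\nabla]w$ in $L^2$.
* Lemma 1, with $\beta=r$ and $\gamma=\frac12$, bounds $[\Lambda_p,a](N\cdot\nabla v|_\Sigma)$ in $L^2$, since $N\cdot\nabla v|_\Sigma=O_{s-1}(1)$.
* The operator $[\Lambda_p,\Delta]$ has order $r+1$.

Together with (20) and Lemmas 4(a) and 6, this gives
$$Lf=k+R_1+\varepsilon R_2,\qquad Lk=-aGf+R_3+\varepsilon R_4,\tag{21}$$
$$\|R_1\|_{1/2}+\|R_3\|_{L^2_{ul}}\lesssim1,\qquad\|R_2\|_{-1/2}+\|R_4\|_{-1}\lesssim\mathcal D_p^{1-\delta}.$$
Here $R_1,R_2,R_4$ are supported near $p$. Below, $\mathrm{Err}$ denotes any quantity that is $O(1+\varepsilon\mathcal D_p^{2-\delta})$, and $c_1,c_2,\dots$ are positive constants.

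**Step 3: the second term of $E_p$.** By the product rule,
$$L\frac{|k|^2}a=\frac{2k\cdot Lk}a-\frac{2\varepsilon|\nabla k|^2}a+O\big(|k|^2|La|+\varepsilon|k|^2|\nabla a|^2+\varepsilon|k||\nabla k||\nabla a|\big).$$
The last component of (18) gives $|La|\lesssim1+\varepsilon\mathcal D$. Integrate in $x$, using (17), (19) and the boundedness of $\operatorname{div}V$. The $O(\cdot)$ term contributes $O(1+\varepsilon\mathcal D_p^{3/2})$. Since $\|k/a\|_1\lesssim\mathcal D_p$, (21) yields
$$\frac d{dt}\int\frac{|k|^2}a\le-2\int k\cdot Gf-c_1\varepsilon\|k\|_1^2+\mathrm{Err}.\tag{22}$$

**Step 4: the first term of $E_p$.** By Green's formula,
$$\frac d{dt}\int_\Omega|\nabla F|^2=\int_\Sigma\big(2\,Gf\cdot F_t+\eta_t|\nabla F|^2\big),$$
where $F_t$ is taken at fixed $y$. On $\Sigma$ we have
$$\eta_t=u\cdot N+\varepsilon\Delta\eta,\qquad F_t=Lf+\varepsilon\Delta f-u\cdot\nabla F-\varepsilon F_y\Delta\eta .$$
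The terms containing $u$ explicitly are twice the left side of (7) with $X=\kappa v$, so they are $O(1)$.

The terms containing $\Delta\eta$ are $O(\varepsilon\int_\Sigma|\Delta\eta||\nabla F|^2)$. Use (17), the inequality $\mathcal D(x)\le\mathcal D_pe^{\lambda|x-p|}$, and the trace theorem with (19) at $\theta=\frac58$. This bounds them by $C\varepsilon\mathcal D_p^{1/2+5/4}$, which is $\mathrm{Err}$.

For the term containing $Lf$, use (21) together with
$$\Big|\int Gf\cdot R_1\Big|=\Big|\int_\Omega\nabla F\cdot\nabla\mathcal ER_1\Big|\lesssim1,\qquad Gf=O_{1/2}(\mathcal D_p).$$
This gives $2\int Gf\cdot Lf=2\int k\cdot Gf+\mathrm{Err}$.

The remaining term is dissipative. By Green's formula and an integration by parts in $x$,
$$\begin{aligned}\int Gf\cdot\Delta f&=\int_SA\partial F\cdot\partial(\kappa^2\Delta_xF)\\
&=-\sum_j\int_S\big(A\,\partial\partial_jF+(\partial_jA)\,\partial F\big)\cdot\partial(\kappa^2\partial_jF)\\
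&\le\sum_j\Big(-c_2\int_S\kappa^2|\partial\partial_jF|^2+C\int_{z>-3h/4}(1+|\partial_jA|^2)|\partial F|^2\Big)\\
&\le-c_3\|f\|_{3/2}^2+C\mathcal D_p .\end{aligned}$$
The last line uses the trace theorem, (17) and (19). Altogether,
$$\frac d{dt}\int_\Omega|\nabla F|^2\le2\int k\cdot Gf-2c_3\varepsilon\|f\|_{3/2}^2+\mathrm{Err}.\tag{23}$$

**Step 5: conclusion.** Add (22) and (23). The main terms cancel, and (2) gives
$$E_p'+c_4\varepsilon n_p^2\le C+C\varepsilon\mathcal D_p^{2-\delta}.$$
Let $I=\sup_q\int_0^tn_q^2$, which is finite because $U$ is smooth. Since $\mathcal D_p^2\lesssim1+\sum_qe^{-2\lambda|p-q|}n_q^2$, we have $\int_0^t\mathcal D_p^2\lesssim t+I$. By Young's inequality,
$$E_p(t)+c_4\varepsilon\int_0^tn_p^2\le E(0)+Ct+\tfrac12c_4\varepsilon I .$$
Dropping $E_p(t)$ and taking the supremum over $p$ gives $\frac12c_4\varepsilon I\le E(0)+Ct$. Substituting this back proves the proposition. ∎

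## 6. Existence

**Smoothing the data.** We keep the initial flow and lower its surface slightly. In the flat coordinates of $U_0$, set
$$U_0^\varepsilon=(\rho_0,\phi_0)|_{z=-\varepsilon}.$$
These functions lie in $C_b^\infty$, because $\mathcal E$ mollifies and $\phi_0$ is harmonic. They converge to $U_0$ in $W^{1,\infty}$, so $U_0^\varepsilon$ is a state for small $\varepsilon$.

The potential of $U_0^\varepsilon$ is the restriction of $\phi_0$ to the smaller domain. Hence $u_0^\varepsilon=v_0|_{z=-\varepsilon}$. By Lemma 4(a) and the trace theorem, $U_0$ and all the $U_0^\varepsilon$ lie in a fixed $\mathcal B_{M_0}$.

**The viscous solution.** Convolution with an $L^1$ kernel is bounded on $H^\sigma_{ul}$. Therefore
$$\|e^{t\Delta}f\|_{H^{\sigma+\theta}_{ul}}\lesssim(1+t^{-\theta/2})\|f\|_{H^\sigma_{ul}}\qquad(0\le\theta\le2).$$
By (6), Duhamel's formula and the contraction principle, (16) has a maximal solution $U^\varepsilon\in C([0,T_\varepsilon);H^{s+1/2}_{ul})$ among states, with data $U_0^\varepsilon$.

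Apply Duhamel's formula with $\theta=\frac32$, using (6) at the indices $s,s+\frac12,s+1,\dots$. This shows that, on any bounded time interval, a bound in $H^{s+1/2}_{ul}$ implies ($\varepsilon$-dependent) bounds in every $H^\sigma_{ul}$. So $U^\varepsilon$ is smooth. It can be continued as long as it stays bounded in $H^{s+1/2}_{ul}$ and $\|\eta^\varepsilon-\bar\eta\|_{W^{1,\infty}}\le3\delta_0/4$.

**Uniform bounds.** Call a state *good* if
$$\|\eta-\eta_0\|_{W^{1,\infty}}\le\delta_0/4,\qquad\|(\psi,u,w)-(\psi_0,u_0,w_0)\|_{L^\infty}\le c/2 .$$
Good states have $a\ge c/2$. By Lemma 4, for small $\varepsilon$ the states $U_0^\varepsilon$ are good and have energy at most some fixed $E_*$.

For smooth good states, the trace theorem gives $\|\Lambda_pu\|_{1/2}^2\le C(E_p+\|\Lambda_pu\|_0^2)$. Then (2) and interpolation give
$$\|u\|_{H^s_{ul}}+\|w\|_{H^r_{ul}}\le C(1+E^{1/2}).$$
These constants depend only on the data, because goodness controls $\|\eta\|_{W^{1,\infty}}$ and $\|(u,w)\|_{L^\infty}$. By (8), we can therefore fix $M\ge2M_0$ such that
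$$\text{every smooth good state with }E\le2E_*+1\text{ lies in }\mathcal B_{M/2}.\tag{24}$$

By Lemma 4(c), there is $\gamma>0$ such that every $U\in\mathcal B_M$ with $\|U-U_0\|_{L^2_{ul}}\le2\gamma$ is good. For small $\varepsilon$ we have $\|U_0^\varepsilon-U_0\|_{L^2_{ul}}\le\gamma$. As long as $U^\varepsilon\in\mathcal B_M$, we also have $\|\partial_tU^\varepsilon\|_{L^2_{ul}}\le C_M'$, since $s+\frac12>2$.

Choose $T>0$ with $C_M'T\le\gamma$ and $C_MT\le1$. Suppose that $U^\varepsilon\in\mathcal B_M$ on $[0,t]$, where $t\le T$. Then $U^\varepsilon$ is good on $[0,t]$. Proposition 7 gives $E\le2E_*+1$ there, and (24) gives $U^\varepsilon\in\mathcal B_{M/2}$. By continuity, $T_\varepsilon>T$, and $U^\varepsilon$ is good and lies in $\mathcal B_M$ throughout $[0,T]$.

**The limit.** By the Arzelà–Ascoli theorem, a sequence $U^{\varepsilon_n}$ with $\varepsilon_n\to0$ converges locally uniformly on $[0,T]\times\mathbb R^d$ to some $U$. By Lemma 4(b), each $U(t)$ is good and lies in $\mathcal B_M$, and $\mathcal F(U^{\varepsilon_n})\to\mathcal F(U)$ pointwise and boundedly. So $U$ solves (1) with data $U_0$.

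Goodness gives $\eta-\eta_*\ge h$ and $a\ge c/2$. Finally, $U$ is Lipschitz in time with values in $L^2_{ul}$. Lemma 4(c) and interpolation then give the stated continuity in time.

## 7. Uniqueness

Let $U_1,U_2$ be solutions of (1) with values in $\mathcal B_M$ and with $a_1,a_2\ge c/2$. By Lemma 4(a), $\nabla P_i$ is Hölder continuous and $\Pi_i$ is Lipschitz near $\Sigma_i$. So there is $\theta_0>0$ such that
$$P_i\approx\eta_i-y,\qquad|\Pi_i|\lesssim P_i\qquad\text{for }0\le\eta_i-y\le\theta_0.\tag{25}$$

In this section $\Omega,\Sigma,N$ refer to the Lipschitz function $\eta=\min(\eta_1,\eta_2)$, and $v=v_1-v_2$. Define
$$K=\frac12\int_\Omega\omega|v|^2,\qquad W_i=\int_{\Omega_i\setminus\Omega}\omega P_i,\qquad\mathcal R=K+W_1+W_2 .$$

**Proposition 8.** *As long as $|\eta_1-\eta_2|\le\theta_0$, we have $W_1+W_2\approx\int\omega|\eta_1-\eta_2|^2dx$ and $\mathcal R'\lesssim\mathcal R$.*

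*Proof.* The first claim follows from (25). Put
$$q=Q_1-Q_2,\qquad X=\tfrac12\kappa\,(v_1+v_2),\qquad\pi=q-X\cdot v .$$
Both $q$ and $\phi_1-\phi_2$ are potentials in $\Omega$. On $\Sigma$ we have $\pi=P_1-P_2=O(|\eta_1-\eta_2|)$.

By (1) and (9), the functions $\eta_i$ are Lipschitz in space and time, and so are $v_i$ and $P_i$ near the surfaces. Also $\partial_tv=-\nabla q$ is bounded in $L^2_{ul}(\Omega)$. This justifies the differentiations below. Almost everywhere on $\{\eta=\eta_i\}$ we have $\eta_t=v_i\cdot N$.

**Step 1: the pressure terms.** By (9), $\partial_tP_i+\operatorname{div}(P_iv_i)=\Pi_i$, and $P_i=0$ on $\Sigma_i$. With (25), this gives
$$W_i'=\int_\Sigma\omega P_i\,(v_i\cdot N-\eta_t)+O(W_i).$$
Where $P_1\neq0$ on $\Sigma$ we have $\eta=\eta_2$, and symmetrically for $P_2$. Hence
$$W_1'+W_2'=\int_\Sigma\omega\pi\,v\cdot N+O(\mathcal R).$$

**Step 2: the kinetic term.** On $\Sigma$ we have $\eta_t=X\cdot N\pm\frac12v\cdot N$. By Green's formula,
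$$\begin{aligned}K'&=-\int_\Omega\omega\,v\cdot\nabla q+\frac12\int_\Sigma\omega|v|^2\eta_t\\
&=\int_\Omega q\,v\cdot\nabla\omega-\int_\Sigma\omega\pi\,v\cdot N\\
&\qquad+\int_\Sigma\omega\Big(\tfrac12|v|^2X\cdot N-(X\cdot v)(v\cdot N)\Big)+O\Big(\int_\Sigma\omega|v|^3\Big).\end{aligned}$$
The third term is $O(K)$, by (7) with the field $\omega X$. So is the fourth, because
$$\int_\Sigma\omega|v|^3=\int_\Omega\omega\,\partial_y(\kappa|v|^3)$$
and $v$ is bounded and Lipschitz on $\operatorname{supp}\kappa$. The second term cancels the main term of Step 1. Thus
$$\mathcal R'\lesssim\mathcal R+\|q\|_{L^2(\omega)}\mathcal R^{1/2}.$$
As $q=\pi+X\cdot v$, it remains to prove
$$\int_\Omega\omega\pi^2\lesssim\int_\Omega\omega|v|^2+\int_\Sigma\omega\pi^2.\tag{26}$$

**Step 3: proof of (26), by duality.** Since $\pi$ is bounded and continuous near $\Sigma$, it suffices to prove (26) on subdomains whose surfaces are smooth, uniformly Lipschitz, and approach $\Sigma$ from below. So assume that $\Sigma$ is smooth and that $\pi$ is smooth near it.

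Let $J=\|\pi\|_{L^2(\omega)}$. Apply Lemma 2 with the weight $\omega^{-1}$, $R=0$ and $R_0=\omega\pi$. This gives $\varphi$ with
$$-\Delta\varphi=\omega\pi,\qquad\varphi|_\Sigma=0,\qquad\|\varphi\|_{H^1(\omega^{-1})}\lesssim J .$$
On $\Sigma$ we have $\nabla\varphi=\varphi_yN$. So (7), with the field $\omega^{-1}\kappa e$, gives $\int_\Sigma\omega^{-1}|\nabla\varphi|^2\lesssim J^2$.

Since $q$ is a potential, $\int_\Omega\nabla\varphi\cdot\nabla q=0$. Green's formula therefore gives
$$J^2=-\int_\Omega\nabla\varphi\cdot\nabla(X\cdot v)-\int_\Sigma\pi\,N\cdot\nabla\varphi .$$
Because $v$ is divergence free and curl free,
$$\nabla(X\cdot v)=Y+O(|\nabla X||v|),\qquad Y_\alpha=\sum_{\beta=1}^{d+1}\nabla_\beta(X_\beta v_\alpha-X_\alpha v_\beta),$$
where Greek indices denote components. The field $Y$ is divergence free and vanishes near the bottom, so $\int_\Omega\nabla\varphi\cdot Y=0$. By the Cauchy–Schwarz inequality,
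$$J^2\lesssim J\,\|v\|_{L^2(\omega)}+J\Big(\int_\Sigma\omega\pi^2\Big)^{1/2}.$$
This is (26). ∎

Now let $U_1,U_2$ be two solutions in the class of the theorem, with the same data. By (1), they are Lipschitz in time with values in $H^{s-1/2}_{ul}$. By interpolation, they are continuous with values in $W^{1,\infty}$.

Let $[0,t_0]$ be the largest interval on which they agree, and suppose that $t_0<T$. Set up §2.2 with $\eta_1(t_0)$ and $h/2$ in place of $\eta_0$ and $h$. For a short time after $t_0$, both surfaces are admissible and $|\eta_1-\eta_2|\le\theta_0$.

Since $\mathcal R(t_0)=0$, Proposition 8 and Gronwall's lemma give $\eta_1=\eta_2$ and $v_1=v_2$ on that interval. Then (1) gives $\psi_1=\psi_2$, contradicting the choice of $t_0$. This completes the proof of the theorem. ∎

## References

1. T. Alazard, N. Burq, C. Zuily, *Cauchy theory for the gravity water waves system with non-localized initial data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 337–395; arXiv:1305.0457.
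2. T. Alazard, N. Burq, C. Zuily, *On the Cauchy problem for gravity water waves*, Invent. Math. 198 (2014), 71–163.
3. S. Wu, *Well-posedness in Sobolev spaces of the full water wave problem in 2-D*, Invent. Math. 130 (1997), 39–72; *in 3-D*, J. Amer. Math. Soc. 12 (1999), 445–495.
4. D. Lannes, *Well-posedness of the water-waves equations*, J. Amer. Math. Soc. 18 (2005), 605–654.
5. Q.-H. Nguyen, *A pseudo-local property of gravity water waves system*, arXiv:1507.01331.
6. M. Ifrim, B. Pineau, D. Tataru, M. A. Taylor, *Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations*, arXiv:2309.05625.
7. M. Ifrim, B. Pineau, D. Tataru, *Rough global solutions for 3D gravity waves with nonlocalized data*, arXiv:2611.36584.
8. D. Christodoulou, H. Lindblad, *On the motion of the free surface of a liquid*, Comm. Pure Appl. Math. 53 (2000), 1536–1602.
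9. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
10. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
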